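\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\DD}{\mathbb D}
\newcommand{\DT}{\mathcal D_T}
\newcommand{\DTT}{\mathcal D_{T^*}}
\newcommand{\A}{\mathcal A}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[A local criterion for complex symmetry]{Testing the complex symmetry of a contraction on few values of its characteristic function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A contraction with defect indices $n\ge2$ is shown to be complex symmetric as soon as any $\lceil 2.89\log_2 n\rceil+1$ values of its characteristic function, taken at points of a given set of uniqueness, can be made simultaneously symmetric. The logarithmic order is optimal. For unitary equivalence of completely non-unitary contractions, $\lfloor 2\log_2 n\rfloor+2$ values suffice, and this number is exact when $n$ is a power of~$2$.
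\end{abstract}

\maketitle

\section{Introduction}

An operator $T$ on a Hilbert space is complex symmetric if $T=CT^*C$ for some conjugation $C$, that is, an antilinear isometric involution; see~\cite{GP} for the general theory. Chevrot, Fricain and Timotin~\cite{CFT} proved that a contraction has this property exactly when one antilinear isometry makes all the values of its characteristic function $\Theta_T$ symmetric. They pointed out that the difficulty lies in the independence of the point, since a single square matrix can always be symmetrized. Gu~\cite{Gu} later determined when two complex symmetric contractions with finite defect are unitarily equivalent. For matrices, Garcia and Tener~\cite{GT} showed that equivalence to the transpose is weaker than complex symmetry, because of summands of skew type.

Our aim is to let the isometry depend on the points. Suppose that the defect indices equal $n$, and that every $k$ values of $\Theta_T$ can be symmetrized, each choice in its own way. For which $k$ must $T$ be complex symmetric? The values span a space of dimension at most $n^2$, so $k=n^2$ is enough. We show that for $n\ge2$ any $k\ge 1+2\log_\varphi n$ is enough, where $\varphi$ is the golden ratio; here $2\log_\varphi n\approx2.88\log_2n$. The points may be confined to any set of uniqueness for $H^\infty$. Alternatively, a single $k$-tuple chosen at random in the disc decides the question almost surely.

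Examples show that, for points on a diameter, more than $2\log_2n-6$ values are needed. Thus we determine the order of growth, and the exact number when $n=2$, but not the best constant. For the corresponding refinement of the Sz.-Nagy--Foias theorem on unitary equivalence we also obtain the best constant.

Related questions have been studied elsewhere. Trace criteria for the simultaneous equivalence of matrices are given in~\cite{Jing}, and Helly-type bounds for arbitrary tuples in~\cite{Dom}. Cowen and Douglas~\cite{CD} deduce unitary equivalence from pointwise equivalence of jets, of an order linear in the rank. We have not found a logarithmic criterion in the literature. Our proof uses the distinction between symmetric and skew summands, as in~\cite{GT}. The remaining ingredient is the dimension estimate of Section~3. It is related in spirit to the degree of generation of FI-modules~\cite{CEF} and to logarithmic concentration in polynomial identity testing~\cite{GKS}, but uses no result from these theories.

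Section~2 collects the background, and Section~3 proves the dimension estimate. The criteria are established in Section~4. The last section contains examples concerning the number of points and the need for the hypotheses.

\section{Preliminaries}

\subsection{Characteristic functions}
For a contraction $T$, put $D_T=(I-T^*T)^{1/2}$, let $\DT$ be the closure of its range, and let $\partial_T=\dim\DT$. The characteristic function is
\[
\Theta_T(z)=\bigl(-T+zD_{T^*}(I-zT^*)^{-1}D_T\bigr)|\DT:\DT\to\DTT,\qquad z\in\DD .
\]
Two families of operators $(x_\lambda)$, $(x'_\lambda)$ \emph{coincide} if $x'_\lambda=Ux_\lambda V$ for all $\lambda$, with fixed unitaries $U,V$. We use two facts from~\cite[Chapter VI]{SNF}. Completely non-unitary (c.n.u.) contractions are unitarily equivalent if and only if their characteristic functions coincide. Every analytic operator function $\Theta$ on $\DD$ with $\sup\|\Theta(z)\|<1$ coincides with the characteristic function of a c.n.u. contraction.

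\begin{Thm}[{\cite[Theorem 3.1]{CFT}}]\label{th:CFT}
A contraction $T$ is complex symmetric if and only if there is an antilinear isometry $J$ of $\DT$ onto $\DTT$ with $\Theta_T(z)=J\Theta_T(z)^*J$ for all $z\in\DD$.
\end{Thm}

Let $M_n$ denote the complex $n\times n$ matrices. A family in $M_n$ is \emph{symmetrizable} if it coincides with a family of symmetric matrices. Since $UxV$ is symmetric exactly when $\overline VUx$ is, this means that some unitary $P$ makes all the $Px_\lambda$ symmetric.

If $\partial_T=\partial_{T^*}=n$, we fix orthonormal bases and regard $\Theta_T$ as $M_n$-valued. Then $Jv=P^*\bar v$ with $P$ unitary, and $x=Jx^*J$ says that $Px$ is symmetric. So a map $J$ exists for a given set of values if and only if this set is symmetrizable.

A set $Z\subset\DD$ is a \emph{set of uniqueness} if no nonzero function in $H^\infty$ vanishes on it; equivalently, $\sum_{z\in Z}(1-|z|)=\infty$. If $Z_1\cup Z_2$ is a set of uniqueness, then so is $Z_1$ or $Z_2$.

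\subsection{Modules and bilinear forms}
For a finite set $S$, let $R_S$ be the unital complex algebra generated by symbols $e$ and $a_i,b_i$ ($i\in S$), with the only relation $e^2=e$. It has a linear involutive anti-automorphism $\sharp$ given by $e^\sharp=1-e$, $a_i^\sharp=a_i$, $b_i^\sharp=b_i$. All modules will be finite dimensional.

The dual $M^\sharp$ of a module $M$ is the dual space with the action $(rf)(\xi)=f(r^\sharp\xi)$. A bilinear form $\beta$ on $M$ is \emph{invariant} if $\beta(r\xi,\eta)=\beta(\xi,r^\sharp\eta)$. We call $M$ \emph{orthogonal}, respectively \emph{symplectic}, if it has a nondegenerate invariant form that is symmetric, respectively skew-symmetric. The following is standard.

\begin{Lem}\label{le:forms}
A self-dual simple module is either orthogonal or symplectic, and not both. A semisimple module is orthogonal if and only if it is self-dual and contains each symplectic simple module with even multiplicity. The same holds with the two adjectives interchanged.
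\end{Lem}

\begin{proof}
By Schur's lemma, a self-dual simple module $L$ has a nonzero invariant form $\beta_L$, unique up to a scalar, and hence symmetric or skew. A nondegenerate invariant form on a semisimple module pairs the isotypic component of each simple module with that of its dual. For $L$ self-dual, the invariant forms on $L\otimes\CC^l$ are the products $\beta_L\otimes\gamma$, and $\gamma$ can be skew and nondegenerate exactly when $l$ is even. Finally, $L\oplus L^\sharp$ is always both orthogonal and symplectic.
\end{proof}

A tuple $p=(x_i,y_i)_{i\in S}$ of pairs in $M_n\times M_n$ defines an $R_S$-module $H(p)=\CC^n\oplus\CC^n$ by
\[
e=\begin{pmatrix}I&0\\0&0\end{pmatrix},\qquad
a_i=\begin{pmatrix}0&0\\x_i&0\end{pmatrix},\qquad
b_i=\begin{pmatrix}0&y_i\\0&0\end{pmatrix}.
\]
Its dual is isomorphic to $H(p^t)$, where $p^t=(x_i^t,y_i^t)_{i\in S}$. We have $H(p)\cong H(p')$ if and only if there are invertible $P,Q\in M_n$ with
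\begin{equation}\label{eq:iso}
Px_i=x_i'Q,\qquad Qy_i=y_i'P\qquad\text{for all }i.
\end{equation}
An invariant form vanishes on each of the two summands $\CC^n$. If symmetric, it therefore has the form $\beta((u,v),(u',v'))=u^tPv'+u'^tPv$. It follows that $H(p)$ is orthogonal if and only if there is an invertible $P$ such that
\begin{equation}\label{eq:orth}
Px_i\ \text{ and }\ y_i^tP\ \text{ are symmetric for all }i.
\end{equation}
If $y_i=x_i^*$ for all $i$, then $R_S$ acts as a self-adjoint algebra, so $H(p)$ is semisimple.

\begin{Lem}\label{le:polar}
Let $i$ run over any set, and let $y_i=x_i^*$, $y_i'=x_i'^*$. Then \eqref{eq:iso} has an invertible solution if and only if $(x_i)$ and $(x_i')$ coincide, and \eqref{eq:orth} has an invertible solution if and only if $(x_i)$ is symmetrizable.
\end{Lem}

\begin{proof}
For unitary $P,Q$, the second equation in \eqref{eq:iso} follows from the first. Conversely, let $P,Q$ be an invertible solution. Then $x_iQ^*=P^*x_i'$, so $P^*Px_i=x_iQ^*Q$. By functional calculus $|P|^{-1}x_i=x_i|Q|^{-1}$, whence $P|P|^{-1}x_i=x_i'Q|Q|^{-1}$. Thus the unitary polar factors of $P$ and $Q$ also solve \eqref{eq:iso}.

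Condition \eqref{eq:orth} is the case $x_i'=x_i^t$, $Q=P^t$ of \eqref{eq:iso}, and the unitary factor of $P^t$ is the transpose of that of $P$.
\end{proof}

\subsection{Generic points}\label{ss:gen}
Closures and density refer here to the Zariski topology.

\begin{Lem}\label{le:irr}
Let $\Phi:\DD\to\CC^N$ be any map and $Z$ a set of uniqueness. There is a set of uniqueness $Z_0\subset Z$ such that the closure $X$ of $\Phi(Z_0)$ is irreducible.
\end{Lem}

\begin{proof}
The topology is Noetherian, so we may choose $Z_0$ with $X$ minimal. Suppose $X$ is the union of two proper closed subsets. The preimage in $Z_0$ of one of them is a set of uniqueness, which contradicts minimality.
\end{proof}

Let $X\subset\CC^N$ be an irreducible variety, defined over a countable algebraically closed field $K\subset\CC$. A tuple $p\in X^m$ is \emph{generic} if it lies in no proper subvariety of $X^m$ defined over $K$. We need some standard facts; see for instance~\cite[Section 3.2]{Mar} for quantifier elimination.

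\begin{enumerate}
\item[(G1)] Generic tuples exist, and their subtuples and permutations are generic. Any two generic points of $X^m$ are related by an automorphism of $\CC$ over $K$, applied to the coordinates.
\item[(G2)] A first order condition in the field $\CC$, with rational coefficients, defines a constructible set. If it holds on a dense subset of $X^m$, it therefore holds at every generic tuple.
\item[(G3)] For $m\ge N$, the entries of a generic $m$-tuple span the linear span of $X$.
\end{enumerate}

We shall apply (G2) to the existence of invertible solutions of \eqref{eq:iso} or \eqref{eq:orth}. We shall also apply it to the semisimplicity of $H(p)$, that is, the existence of an invariant complement for every invariant subspace.

Call $(p_i)_{i\in S}$ \emph{exchangeable} if, for each permutation $\pi$ of $S$, some field automorphism of $\CC$ takes $p_i$ to $p_{\pi(i)}$ for all $i$. By (G1), generic tuples are exchangeable.

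\section{A dimension estimate}

A map between complex vector spaces is \emph{semilinear} if it is additive and acts on scalars through a field automorphism of $\CC$.

\begin{Def}
A \emph{symmetric system} indexed by a finite set $S$ consists of a finite dimensional space $V$, a subspace $W$, and sets $\A_i\subset\End(V)$, $i\in S$, with the following property. For each permutation $\pi$ of $S$ there is a semilinear bijection $\tau$ of $V$ such that $\tau W=W$ and $\tau\A_i\tau^{-1}=\A_{\pi(i)}$ for all $i$.
\end{Def}

For $I\subset S$, let $V(I)$ be the smallest subspace that contains $W$ and is invariant under $\A_i$ for all $i\in I$. Then $\tau V(I)=V(\pi I)$, so $\dim V(I)$ depends only on $s=|I|$; we denote it by $d(s)$.

For $0\le j\le s\le|S|$, we say that $\mathsf P(j,s)$ holds if
\[
V(I)\ne\sum_{i\in J}V(I\setminus\{i\})\qquad\text{for }J\subset I,\quad |J|=j,\quad |I|=s .
\]
By symmetry, the choice of $I$ and $J$ is irrelevant. The property $\mathsf P(0,s)$ just means that $W\neq0$. Below we write $I\setminus i$ for $I\setminus\{i\}$.

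\begin{Lem}\label{le:down}
Suppose $\mathsf P(j,s)$ holds, with $j\ge1$. Then $\mathsf P(j-1,s-1)$ holds, and so does $\mathsf P(\min(j,s-1),s-1)$.
\end{Lem}

\begin{proof}
The space $U=\sum_{i\in J}V(I\setminus i)$ contains $W$ and is properly contained in $V(I)$. It is invariant under $\A_c$ for $c\in I\setminus J$. Hence $AU\not\subset U$ for some $c\in J$ and $A\in\A_c$. As $A$ preserves $V(I\setminus i)$ for $i\ne c$, we get $AV(I\setminus c)\not\subset U$. On the other hand,
\[
AV(I\setminus\{c,i\})\subset V(I\setminus i)\subset U\qquad (i\in J\setminus c).
\]
So the spaces $V(I\setminus\{c,i\})$, $i\in J\setminus c$, do not span $V(I\setminus c)$. This is $\mathsf P(j-1,s-1)$.

It remains to prove $\mathsf P(j,s-1)$ when $j<s$. If it failed, then for $c\in I\setminus J$ we would have $V(I\setminus c)=\sum_{i\in J}V(I\setminus\{c,i\})\subset U$. Thus $\mathsf P(j+1,s)$ would hold, and the first part would give $\mathsf P(j,s-1)$ after all.
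\end{proof}

\begin{Prop}\label{pr:pascal}
If $\mathsf P(j,s)$ holds, then
\begin{equation}\label{eq:p1}
d(s)\ge\sum_{l=0}^{j}\binom sl .
\end{equation}
If moreover $j\ge1$, then
\begin{equation}\label{eq:p2}
d(s)-d(s-1)\ge\sum_{l=0}^{j-1}\binom{s-1}l .
\end{equation}
In particular, $\mathsf P(s,s)$ implies $d(s)\ge2^s$.
\end{Prop}

\begin{proof}
We use induction on $s$, for all symmetric systems at once. The case $j=0$ is trivial, so let $j\ge1$. By restriction we may assume that $|S|=s$ and $V=V(S)$.

For $J\subset S$ with $|J|=j$, the space $U_J=\sum_{i\in J}V(S\setminus i)$ is different from $V$. For $i\in S$, let $N_i$ be the largest subspace of $\bigcap_{J\ni i}U_J$ that is invariant under all $\A_l$, $l\ne i$. Then
\[
W\subset V(S\setminus i)\subset N_i\ne V,\qquad \tau N_i=N_{\pi(i)} .
\]
The proper subspace $N=\bigcap_iN_i$ contains $W$, so it is not invariant under all the $\A_i$. Choose $c\in S$, $A\in\A_c$ and $w\in N$ with $v=Aw\notin N$. Since $v\in N_i$ for every $i\neq c$, we must have $v\notin N_c$.

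Let $S'=S\setminus c$ and $V'=V/N_c$, and let $W'$ be the image in $V'$ of $\bigcap_{i\in S'}N_i$ (the empty intersection is $V$). Together with the operators induced by $\A_i$, $i\in S'$, these form a symmetric system. We claim that it satisfies $\mathsf P(j-1,s-1)$.

Let $Y$ be the smallest subspace of $V$ containing $v$ and invariant under $\A_i$, $i\in S'$. Then $Y\not\subset N_c$, so the maximality of $N_c$ gives a set $J\ni c$ with $Y\not\subset U_J$. Hence $V'(S')\not\subset U_J/N_c$. However, for $i\in J\setminus c$,
\[
V'(S'\setminus i)\subset (N_i+N_c)/N_c\subset U_J/N_c .
\]
This proves the claim.

Since $d(s)-d(s-1)\ge\dim V'$, the induction hypothesis for the new system yields \eqref{eq:p2}. By Lemma~\ref{le:down} and the induction hypothesis for the original system, $d(s-1)\ge\sum_{l\le j}\binom{s-1}l$. Adding the two inequalities gives \eqref{eq:p1}.
\end{proof}

The next result draws a conclusion from the last step of growth alone. We write $F_1=F_2=1$, $F_3=2,\dots$ for the Fibonacci numbers.

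\begin{Prop}\label{pr:fib}
Let $|S|=m\ge1$ and $W\ne0$. If $d(m)\ge2d(m-1)$, then $d(m-1)\ge F_{m+2}-1$.
\end{Prop}

\begin{proof}
Fix $B\subset S$ with $b=|B|\le m-1$. Let $j$ be the largest integer in $[0,m-b]$ for which $\mathsf P(j,j+b)$ holds. If $I\subset S\setminus B$ has more than $j$ elements, then $V(B\cup I)=\sum_{i\in I}V(B\cup I\setminus i)$. Iterating, we find that $V(S)$ is spanned by the spaces $V(B\cup I)$ with $I\subset S\setminus B$ and $|I|\le j$.

Choose a basis of $V(S)$ from these spaces, including one vector of $W$. Each basis vector belongs to $V(S\setminus i)$ for at least $m-b-j$ indices $i\in S\setminus B$, and the vector of $W$ does so for all $m-b$ of them. Therefore
\[
(m-b)\,\frac{d(m)}2\ge(m-b)\,d(m-1)\ge(m-b-j)\,d(m)+j .
\]
This excludes $j=0$, and then forces $2j>m-b$. By Lemma~\ref{le:down}, $\mathsf P(t,t+b)$ holds for all $t\le j$, and in particular whenever $2t+b\le m+1$.

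For $1\le s\le m$, apply this with $t=\min(s,m+1-s)$ and $b=s-t$. We obtain $\mathsf P(t,s)$, and \eqref{eq:p2} gives
\[
d(s)-d(s-1)\ge\sum_{l=0}^{m-s}\binom{s-1}l .
\]
Since $\sum_{u+l=r}\binom ul=F_{r+1}$, the right hand sides add up, over $1\le s\le m$, to $F_1+\dots+F_m=F_{m+2}-1$. The term $s=m$ equals $1$, and $d(0)\ge1$. Summing over $s\le m-1$ completes the proof.
\end{proof}

\section{The main theorem}

\begin{Thm}\label{th:main}
Let $T$ be a contraction with $\partial_T=\partial_{T^*}=n$, $1\le n<\infty$, and let $Z\subset\DD$ be a set of uniqueness. Let $k$ be an integer such that
\begin{equation}\label{eq:k}
2^k>2n^2\qquad\text{and}\qquad F_{k+3}>n^2+1 .
\end{equation}
Then the following are equivalent:
\begin{enumerate}
\item[\rm(i)] $T$ is complex symmetric.
\item[\rm(ii)] For each $\Lambda\subset Z$ with at most $k$ points, there is an antilinear isometry $J_\Lambda$ of $\DT$ onto $\DTT$ such that
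\[
\Theta_T(z)=J_\Lambda\Theta_T(z)^*J_\Lambda\qquad(z\in\Lambda).
\]
\item[\rm(iii)] The set of $(z_1,\dots,z_k)\in\DD^k$ for which $\Theta_T(z_1),\dots,\Theta_T(z_k)$ is a symmetrizable family has positive Lebesgue measure.
\end{enumerate}
\end{Thm}

Since $F_{k+3}\ge\varphi^{k+1}$, for $n\ge2$ every $k\ge1+2\log_\varphi n$ satisfies \eqref{eq:k}. In particular, $k=\lceil2.89\log_2n\rceil+1$ does.

By Lemma~\ref{le:forms}, a semisimple module can fail to be orthogonal in two ways. We treat them in two lemmas. In both, $|S|=m\ge1$ and the matrices have size $n$.

\begin{Lem}\label{le:trace}
Let $(p_i,p_i')_{i\in S}$ be exchangeable. Suppose that $H(p)$ and $H(p')$ are semisimple and not isomorphic, but are isomorphic over $R_{S\setminus i}$ for every $i\in S$. Then $2^m\le4n^2$.
\end{Lem}

\begin{proof}
Let $\mathcal B_I$ be the image of $R_I$ in $\End H(p)\oplus\End H(p')$. Put $V=\mathcal B_Se$ and $W=\CC e$, and let $\A_i$ consist of the left multiplications by $e,a_i,b_i$. Applying automorphisms of $\CC$ to matrix entries, we see that this is a symmetric system. Moreover $V(I)=\mathcal B_Ie$ and $\dim V\le2\cdot2n\cdot n=4n^2$.

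The functional $f(r)=\tr_{H(p)}r-\tr_{H(p')}r$ vanishes on each $\mathcal B_{S\setminus i}$. It does not vanish on $\mathcal B_S$, because semisimple modules are determined by their characters. Thus $f(w)\ne0$ for some word $w$ in the generators. As $f(1)=f(e)=0$, this word contains some $a_i$ or $b_i$. In $\mathcal B_S$ we have $a_i=a_ie$ and $b_i=eb_i$, so a cyclic permutation turns $w$ into an element of $\mathcal B_Se$ without changing $f(w)$.

Hence $f$ is nonzero on $V(S)$ and zero on every $V(S\setminus i)$. So $\mathsf P(m,m)$ holds, and Proposition~\ref{pr:pascal} gives $2^m\le\dim V$.
\end{proof}

\begin{Lem}\label{le:parity}
Let $(p_i)_{i\in S}$ be exchangeable. Suppose that $H(p)$ is semisimple and self-dual but not orthogonal, and that it is semisimple and orthogonal over $R_{S\setminus i}$ for every $i\in S$. Then $F_{m+2}\le n^2+1$.
\end{Lem}

\begin{proof}
Let $L_1,\dots,L_r$ be the distinct symplectic simple modules that have odd multiplicity in $H=H(p)$, and let $M=L_1\oplus\dots\oplus L_r$. By Lemma~\ref{le:forms}, $r\ge1$ and $H\cong M\oplus M'$ with $M'$ orthogonal. Let $H_0\subset H$ be the sum of the isotypic components of $L_1,\dots,L_r$, and let $\mathcal B_I$ be the image of $R_I$ in $\End H_0$. As before, take $V=\mathcal B_Se$ and $W=\CC e$, with $\A_i$ the left multiplications by $e,a_i,b_i$.

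We check that this system is symmetric. Let $\tau$ be an automorphism of $\CC$ realizing a permutation of the $p_i$, and let it act on the coordinates in $H$. Then $\tau(u\xi)=u^\tau\tau(\xi)$ for $u\in R_S$. Here $u\mapsto u^\tau$ is the semilinear automorphism of $R_S$ that permutes the generators accordingly, and it commutes with $\sharp$. So $\tau$ permutes the isotypic components of $H$ and preserves multiplicities. It also carries an invariant form $\beta$ on a submodule to the invariant form $\tau(\beta(\tau^{-1}\xi,\tau^{-1}\eta))$ on the image. Hence $\tau H_0=H_0$, and conjugation by $\tau$ is the required bijection of $V$. Note also that $W\ne0$, since $\dim eL_\alpha=\frac12\dim L_\alpha$ by self-duality.

For any module $L$ we have $\dim eL+\dim eL^\sharp=\dim L$. Since $\mathcal B_S\cong\bigoplus_\alpha\End L_\alpha$, it follows that
\[
d(m)=\tfrac12\sum_\alpha(\dim L_\alpha)^2\le2n^2 .
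\]
Now fix $i$, and let $\Sigma$ be the set of distinct simple $R_{S\setminus i}$-modules occurring in $M$. This set is closed under duality, so in the same way
\[
d(m-1)=\tfrac12\sum_{L\in\Sigma}(\dim L)^2 .
\]

Over $R_{S\setminus i}$, both $H$ and $M'$ are orthogonal, while $M$ is symplectic. By Lemma~\ref{le:forms}, every self-dual $L\in\Sigma$, of either type, has even multiplicity in $M$. Such an $L$ therefore contributes at least $2(\dim L)^2$ to $\sum_\alpha(\dim L_\alpha)^2$, when we expand each $\dim L_\alpha$ over its $R_{S\setminus i}$-constituents. If $L\in\Sigma$ is not self-dual, then any $L_\alpha$ containing $L$ also contains $L^\sharp$. This pair contributes at least
\[
(\dim L+\dim L^\sharp)^2=2\bigl((\dim L)^2+(\dim L^\sharp)^2\bigr).
\]
Thus $d(m)\ge2d(m-1)$. Proposition~\ref{pr:fib} now gives $F_{m+2}-1\le d(m-1)\le n^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
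By Theorem~\ref{th:CFT}, (i) implies (ii) and (iii). For the converses, put $\Phi(z)=(\Theta_T(z),\Theta_T(z)^*)$.

If (ii) holds, take $Z_0$ and $X$ from Lemma~\ref{le:irr}. The set $\Phi(Z_0)^k$ is Zariski dense in $X^k$, and by Lemma~\ref{le:polar}, $H(p)$ is orthogonal for every $p$ in this set.

If (iii) holds, take $Z_0=\DD$ and let $X$ be the Zariski closure of $\Phi(\DD)$. It is irreducible because $\Phi$ is real analytic. For the same reason, any subset of $\DD^k$ of positive measure has a dense image in $X^k$.

In both cases, (G2) shows that $H(p)$ is orthogonal for generic $p\in X^k$. It also shows that $H(p)$ is semisimple for generic tuples of any length.

We claim that $H(p)$ is orthogonal for generic tuples of any length. Otherwise, let $p$ be a generic tuple of minimal length $m$ for which this fails. Orthogonality passes to subtuples, so $m\ge k+1$. Over each $R_{S\setminus i}$ the module $H(p)$ is semisimple and orthogonal, and in particular self-dual. There are two cases.

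If $H(p)$ is not self-dual, Lemma~\ref{le:trace} with $p'=p^t$ gives $2^{k+1}\le4n^2$. If it is self-dual, Lemma~\ref{le:parity} gives $F_{k+3}\le n^2+1$. Both contradict \eqref{eq:k}, and the claim follows.

Condition \eqref{eq:orth} is linear in $(x_i,y_i)$. By (G3), one invertible $P$ therefore satisfies it at all points of $X$. Lemma~\ref{le:polar} yields a unitary $U$ such that $U\Theta_T(z)$ is symmetric for all $z\in Z_0$. The entries of $U\Theta_T-(U\Theta_T)^t$ belong to $H^\infty$ and vanish on $Z_0$, so they vanish identically. By Theorem~\ref{th:CFT}, $T$ is complex symmetric.
\end{proof}

For unitary equivalence, the first inequality in \eqref{eq:k} is enough.

\begin{Thm}\label{th:coinc}
Let $\Theta,\Theta':\DD\to M_n$ be bounded and analytic, let $Z$ be a set of uniqueness, and let $k=\lfloor2\log_2n\rfloor+2$. If the restrictions of $\Theta$ and $\Theta'$ to every $k$ points of $Z$ coincide, then $\Theta$ and $\Theta'$ coincide.

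Consequently, two c.n.u. contractions whose defect indices all equal $n$ are unitarily equivalent if and only if their characteristic functions coincide on every $k$ points of $Z$.
\end{Thm}

\begin{proof}
Apply Lemma~\ref{le:irr} to $\Phi=(\Theta,\Theta^*,\Theta',\Theta'^*)$, and write points of $X^m$ as $(p,p')$. By Lemma~\ref{le:polar} and (G2), $H(p)\cong H(p')$ for generic $k$-tuples, and both modules are semisimple for generic tuples of any length. A shortest generic tuple with $H(p)\not\cong H(p')$ would have length at least $k+1$. As $2^{k+1}>4n^2$, this contradicts Lemma~\ref{le:trace}.

By (G3), one invertible pair solves \eqref{eq:iso} on all of $X$. Lemma~\ref{le:polar} gives unitaries $U,V$ with $\Theta'=U\Theta V$ on $Z_0$, and hence on $\DD$.
\end{proof}

\begin{Cor}\label{co:double}
Let $T$ and $Z$ be as in Theorem~\ref{th:main}. If condition {\rm(ii)} holds with $k=\lfloor2\log_2n\rfloor+2$, then $T\oplus T$ is complex symmetric.
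\end{Cor}

\begin{proof}
A symmetrizable family coincides with its transpose, so Theorem~\ref{th:coinc} shows that $\Theta_T$ coincides with $\Theta_T^t$. Hence $\Theta_{T\oplus T}=\Theta_T\oplus\Theta_T$ coincides with the symmetric function
$\left(\begin{smallmatrix}0&\Theta_T^t\\\Theta_T&0\end{smallmatrix}\right)$, and Theorem~\ref{th:CFT} applies.
\end{proof}

\section{Examples}

The lower bounds come from the classical matrix representations of Clifford algebras; see~\cite[Chapter I]{LM}. Let
\[
s_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
s_2=\begin{pmatrix}0&-i\\i&0\end{pmatrix},\qquad
s_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
On $(\CC^2)^{\otimes q}$ define, for $1\le l\le q$,
\begin{equation}\label{eq:JW}
g_{2l-1}=s_3^{\otimes(l-1)}\otimes s_1\otimes I,\qquad
g_{2l}=s_3^{\otimes(l-1)}\otimes s_2\otimes I,
\end{equation}
and put $g_{2q+1}=s_3^{\otimes q}$. These are anticommuting self-adjoint unitaries, with
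\[
g_j^t=(-1)^{j-1}g_j,\qquad g_1g_2\cdots g_{2q+1}=i^qI .
\]
Any $2q$ anticommuting self-adjoint unitaries on a Hilbert space are jointly unitarily equivalent to a multiple of $(g_1,\dots,g_{2q})$.

If $q\equiv1\pmod4$, the matrix $G=g_1g_3\cdots g_{2q-1}$ satisfies $G^t=G$ and $Gg_j=g_j^tG$ for $j\le2q$. In that case, therefore,
\begin{equation}\label{eq:G}
G,\ Gg_1,\ \dots,\ Gg_{2q}\quad\text{are symmetric.}
\end{equation}

For $t\in\CC^{2q+2}$ and $z\in\DD$, put
\[
E_\pm(t)=t_0I\pm i\sum_{j=1}^{2q+1}t_jg_j,\qquad
\Theta_\pm(z)=\frac1{4q+4}\,E_\pm(1,z,\dots,z^{2q+1}).
\]
Since $\|\Theta_\pm(z)\|\le1/2$, these coincide with the characteristic functions of c.n.u. contractions $T_\pm$ with defect indices $2^q$.

\begin{Thm}\label{th:ex}
Let $\Lambda$ consist of at most $2q+1$ points of $(-1,1)$, or of at most $q$ points of $\DD$.
\begin{enumerate}
\item[\rm(i)] The functions $\Theta_+$ and $\Theta_-$ coincide on $\Lambda$, but $T_+$ and $T_-$ are not unitarily equivalent.
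\item[\rm(ii)] If $q\equiv1\pmod4$, then $\Theta_+(\Lambda)$ is symmetrizable, but neither $T_+$ nor $T_+\oplus T_+$ is complex symmetric.
\end{enumerate}
\end{Thm}

\begin{proof}
The real and imaginary parts of the vectors $(1,z,\dots,z^{2q+1})$, $z\in\Lambda$, lie in a hyperplane of $\RR^{2q+2}$. Let $f_0,\dots,f_{2q}$ be an orthonormal basis of this hyperplane. For real $t,t'$ and $E=E_\pm$ we have
\[
E(t)^*E(t')+E(t')^*E(t)=2\langle t,t'\rangle I .
\]
So the matrices $-iE(f_0)^*E(f_j)$, $1\le j\le2q$, are anticommuting self-adjoint unitaries. For either sign, $(E(f_0),\dots,E(f_{2q}))$ thus coincides with $(I,ig_1,\dots,ig_{2q})$. Together with \eqref{eq:G}, this proves both statements about $\Lambda$.

If $x_0,x_1,\dots$ are the Taylor coefficients of a matrix function, the number
\[
\omega=\tr\,(x_0^*x_1\,x_0^*x_2\cdots x_0^*x_{2q+1})
\]
is invariant under coincidence and additive on direct sums. For $\Theta_+$ it is nonzero, because $g_1\cdots g_{2q+1}=i^qI$. Passing to $\Theta_-$ multiplies it by $-1$, which proves (i). Passing to $\Theta_+^t$ multiplies it by $(-1)^q$. For odd $q$, then, neither $\Theta_+$ nor $\Theta_+\oplus\Theta_+$ coincides with its transpose. Theorem~\ref{th:CFT} now gives (ii).
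\end{proof}

Thus the number of points in Theorem~\ref{th:coinc} cannot be lowered when $n$ is a power of $2$, nor that in Corollary~\ref{co:double} when $n=2^{4l+1}$.

Adding a zero block to $\Theta_\pm$ affects neither the statements about $\Lambda$ nor the value of $\omega$. For any $n\ge2$ we may therefore use the largest $q\equiv1\pmod 4$ with $2^q\le n$, for which $q>\log_2n-4$. This gives the following.

\begin{Cor}
For $n\ge2$, let $\kappa(n)$ be the least $k$ such that {\rm(ii)} implies {\rm(i)} in Theorem~\ref{th:main}, for all $T$ and $Z$. Then $\kappa(2)=4$, and
\[
2\log_2n-6<\kappa(n)\le\lceil2\log_\varphi n\rceil+1 .
\]
Even for $Z=\DD$, more than $\log_2n-3$ points are needed.
\end{Cor}

The hypothesis on $Z$ cannot be weakened when $n\ge2$. Indeed, let $b$ be a Blaschke product vanishing on $Z$, and take $q=1$. Then $b\,(\Theta_+\oplus0)$ vanishes on $Z$ and is not symmetrizable. The hypothesis of finite defect cannot be dropped either.

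\begin{Prop}
There is a contraction $T$ that is not complex symmetric, although an isometry $J_\Lambda$ as in Theorem~\ref{th:main}\,{\rm(ii)} exists for every finite set $\Lambda\subset\DD$.
\end{Prop}

\begin{proof}
Define $g_j$, $j\ge1$, by \eqref{eq:JW} on the infinite tensor product of copies of $\CC^2$, taken along a unit vector fixed by $s_3$. The operator $u_l=-ig_{2l-1}g_{2l}$ acts as $s_3$ on the $l$th factor, so $u_l\to I$ strongly. Let $T$ be a contraction whose characteristic function coincides with
\[
\Theta(z)=\frac14\Bigl(I+i\sum_{j\ge1}2^{-j}z^jg_j\Bigr).
\]

Finitely many values of $\Theta$ lie in the complex span of $I$ and the operators $g(t)=\sum t_jg_j$, with $t$ in a finite dimensional space of real summable sequences. Enlarge this space to dimension $2q$ with $q\equiv1\pmod4$, and choose a basis $f_1,\dots,f_{2q}$ that is orthonormal in $\ell^2$. The $g(f_j)$ are anticommuting self-adjoint unitaries, so $J_\Lambda$ exists by \eqref{eq:G}.

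Suppose that one $J$ served for all of $\DD$. Comparing Taylor coefficients gives $J^2=I$ and $Jg_jJ=g_j$. Since $J$ is antilinear, $Ju_lJ=-u_l$. Letting $l\to\infty$ yields $I=-I$, a contradiction. By Theorem~\ref{th:CFT}, $T$ is not complex symmetric.
\end{proof}

\begin{remark}
We do not know whether the second inequality in \eqref{eq:k} can be omitted. It is needed only for the skew-type summands of Lemma~\ref{le:parity}. If it can be omitted, then $\kappa(n)=2\log_2n+2$ for all $n=2^{4l+1}$. We also leave open the best constant for the particular set $Z=\DD$, where the examples give only $1$ as a lower bound for the coefficient of $\log_2n$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{CFT} N. Chevrot, E. Fricain, and D. Timotin, \emph{The characteristic function of a complex symmetric contraction}, Proc. Amer. Math. Soc. \textbf{135} (2007), 2877--2886.

\bibitem{CEF} T. Church, J. S. Ellenberg, and B. Farb, \emph{FI-modules and stability for representations of symmetric groups}, Duke Math. J. \textbf{164} (2015), 1833--1910.

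\bibitem{CD} M. J. Cowen and R. G. Douglas, \emph{Complex geometry and operator theory}, Acta Math. \textbf{141} (1978), 187--261.

\bibitem{Dom} M. Domokos, \emph{Typical separating invariants}, Transform. Groups \textbf{12} (2007), 49--63.

\bibitem{GP} S. R. Garcia and M. Putinar, \emph{Complex symmetric operators and applications}, Trans. Amer. Math. Soc. \textbf{358} (2006), 1285--1315.

\bibitem{GT} S. R. Garcia and J. E. Tener, \emph{Unitary equivalence of a matrix to its transpose}, J. Operator Theory \textbf{68} (2012), 179--203.

\bibitem{Gu} C. Gu, \emph{Unitary equivalence of complex symmetric contractions with finite defect}, Proc. Amer. Math. Soc. \textbf{149} (2021), 3353--3365.

\bibitem{GKS} R. Gurjar, A. Korwar, and N. Saxena, \emph{Identity testing for constant-width, and any-order, read-once oblivious arithmetic branching programs}, arXiv:1601.08031.

\bibitem{Jing} N. Jing, \emph{Unitary and orthogonal equivalence of sets of matrices}, arXiv:1504.06790.

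\bibitem{LM} H. B. Lawson and M.-L. Michelsohn, \emph{Spin geometry}, Princeton University Press, 1989.

\bibitem{Mar} D. Marker, \emph{Model theory: an introduction}, Springer, 2002.

\bibitem{SNF} B. Sz.-Nagy and C. Foias, \emph{Harmonic analysis of operators on Hilbert space}, North-Holland, 1970.

\end{thebibliography}

\end{document}
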